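# MTC$[M_3,G,\varphi]$: Outer Automorphism Twists and All Prime Topological Orders of Rank Six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetti, Schäfer-Nameki and Wu associate a premodular category to a Seifert manifold and an ADE group $G$. They realize all prime modular data of rank at most five, leave ten prime models of rank six unrealized, and ask whether the construction classifies modular tensor categories. We prove that none of the ten arises for any Seifert manifold and any ADE group. We then extend the construction by a background for the outer automorphisms of $G$. The new building blocks are quantum group categories of types $B$, $C$, $F_4$ and $G_2$. Spins are again Chern–Simons invariants, and a twisted cohomology group decides modularity. Six of the ten models come from $SL(5)$ twisted by charge conjugation. The other four come from $SL(4)$ with one non-regular fiber. Thus all prime modular data of rank at most six have a Seifert realization.

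## I. Introduction

Topological order in 2+1 dimensions is described by a modular tensor category (MTC). Cho, Gang and Kim proposed to read off its anyons from flat $SL(2,\mathbb C)$ connections on a three-manifold [2]. Cui, Qiu and Wang built the corresponding categories for Seifert manifolds with three fibers [3]. Minimal models have since been studied in the same way [4].

Bonetti, Schäfer-Nameki and Wu (BSW) allowed any number of fibers and any ADE group [1]. They conjectured that their category is modular exactly when $H_1(M_3;Z(G))=0$. Comparing with the classification [5,6], they found every prime model of rank at most five, and all but ten at rank six. They asked whether every MTC occurs, including the exotic ones. They also suggested looking for the ten missing models among Seifert data with $\gcd(N,q_k)\neq1$.

We answer the classification question negatively, and then enlarge the construction so that it covers rank six.

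**Summary.**

- We define a premodular category $\mathsf{RFC}[M_3,G,\varphi]$, where $\varphi$ is a background for an outer automorphism. We match its spins with Chern–Simons invariants and find its transparent anyons (Theorem 1). The case $\varphi=0$ contains the modularity conjecture of [1].
- Every prime, non-pointed MTC obtained this way has the fusion rules of a subcategory of a single quantum group category (Theorem 2). So no exotic fusion rules occur.
- Without a twist, none of the ten missing models occurs (Theorem 3). The range $r\le5$ of [1] is therefore optimal for that construction.
- With a twist, exactly six of them occur. One non-regular fiber of order two supplies the other four (Theorem 4).

Several ingredients are known. Outer twists are the standard way to obtain non-simply-laced groups from ADE ones [7]. Twisted conjugacy classes are governed by orbit Lie algebras [8,9]. The ten models were identified abstractly in [5], four of them through zesting [10]. Our Chern–Simons formula extends that of Nishi, using a cut-and-paste argument in the style of Kirk and Klassen [11].

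As in [1], anyons are labeled by the conjugacy classes of the holonomies, and the S-matrix comes from the building blocks. We do not address irreducibility of the connections or connectedness of their moduli spaces.

Section II treats twisted flat connections and Section III the building blocks. Section IV contains the construction, and Section V settles rank six. The longer proofs are in the appendices.

## II. Seifert Manifolds and Twisted Flat Connections

### A. Seifert 3-manifolds with a twist

Let $M_3=[(p_1,q_1),\dots,(p_n,q_n)]$ be the Seifert manifold over $S^2$ with

$$\pi_1(M_3)=\langle x_1,\dots,x_n,h\mid h\text{ central},\ x_k^{p_k}h^{q_k}=1,\ x_1\cdots x_n=1\rangle .$$

Fix integers $r_k,s_k$ with $p_ks_k-q_kr_k=1$.

Let $G$ be a simply connected simple complex group of ADE type. Write $\mathfrak t$ for its real Cartan subalgebra, $Q\subset P$ for the root and weight lattices, and $\rho$ for the Weyl vector. Roots have norm $\langle\alpha,\alpha\rangle=2$. We put $e(x)=\exp(2\pi ix)$, both for numbers and for $x\in\mathfrak t$. The center is $Z=e(P)\cong P/Q$, written additively. Note that $2\rho\in Q$.

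Let $\sigma$ be a diagram automorphism of order $m\in\{1,2,3\}$. A **twist** is a surjection $\varphi:\pi_1(M_3)\to\mathbb Z_m$ with $\varphi(h)=0$. The case $m=1$ is the setting of [1].

Put $\epsilon_k=\varphi(x_k)$, and call fiber $k$ **twisted** if $\epsilon_k\ne0$. A twisted fiber has $m\mid p_k$. For $m>1$ at least two fibers are twisted, since $\sum_k\epsilon_k=0$.

A flat connection with twist $\varphi$ is a homomorphism $\psi:\pi_1(M_3)\to G\rtimes\langle\sigma\rangle$ lifting $\varphi$, up to conjugation by $G$. We write
$$A=Z^\sigma\cong P^\sigma/Q^\sigma .$$

### B. Twisted conjugacy classes

Let $\pi:\mathfrak t\to\mathfrak t^\sigma$ be the orthogonal projection, and let $\mathfrak k$ be the orbit Lie algebra of Table I. Its weight lattice is $P^\sigma$, its Weyl vector is $\rho$, and its coroot lattice is $\pi(Q)$.

| $G$ | $m$ | $G^\sigma$ | $\mathfrak k$ | $A$ |
|---|---|---|---|---|
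| $SL(2N)$, $N\ge2$ | 2 | $Sp(2N)$ | $B_N$ | $\mathbb Z_2$ |
| $Spin(2N+2)$, $N\ge3$ | 2 | $Spin(2N+1)$ | $C_N$ | $\mathbb Z_2$ |
| $E_6$ | 2 | $F_4$ | $F_4$ | 0 |
| $Spin(8)$ | 3 | $G_2$ | $G_2$ | 0 |
| $SL(2N+1)$, $N\ge1$ | 2 | $SO(2N+1)$ | $C_N$ | 0 |

*Table I. Orbit Lie algebras.*

We use the following facts [9].

- Every finite-order element of $G\sigma^{\pm1}$ is $G$-conjugate to $e(\xi)\sigma^{\pm1}$ with $\xi\in\mathfrak t^\sigma$.
- The vector $\xi$ is unique up to the affine Weyl group generated by reflections in the walls $\langle\xi,\beta\rangle\in\mathbb Z$, where $\beta$ runs over the roots of $\mathfrak k$.
- The element is **regular**, meaning that its connected centralizer is a torus, exactly when $\xi$ lies on no wall.

In the first four rows, $\mathfrak k$ has root lattice $Q^\sigma$, coweight lattice $\pi(P)$, and short roots of norm 2.

In the last row, $P^\sigma=Q^\sigma$ consists of the vectors $(\mu_1,\dots,\mu_N,0,-\mu_N,\dots,-\mu_1)$ with $\mu\in\mathbb Z^N$. Thus $\langle\mu,\mu\rangle=2\,\mu\cdot\mu$, and the roots of $\mathfrak k$ are $\pm e_i\pm e_j$ and $\pm2e_i$.

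### C. Anyonic flat connections

Call $\psi$ **anyonic** if $\psi(h)\in Z$ and every $\psi(x_k)$ is regular. Its **type** consists of $\psi(h)$ and the $G$-conjugacy classes of the $\psi(x_k)$. Since $h$ is central, $\psi(h)\in A$.

Let $\mathfrak k_k$ be $\mathfrak k$ for a twisted fiber and $\mathrm{Lie}\,G$ otherwise. Let $\Delta_k$ be the set of dominant weights $\lambda$ of $\mathfrak k_k$ with $\langle\lambda+\rho,\beta\rangle<p_k$ for all positive roots $\beta$. We assume that each $\Delta_k$ is non-empty. Write

$$\psi(h)=e(\rho+\zeta),\qquad \psi(x_k)\sim e(\xi_k)\sigma^{\epsilon_k},\qquad \xi_k=\frac{\lambda_k+\rho}{p_k}+(q_k+1)\rho. \tag{1}$$

The last term only multiplies by a central element. We have
$$p_k\xi_k+q_k(\rho+\zeta)=\lambda_k+q_k\zeta+(p_k+1)(q_k+1)\rho,$$
and $(p_k+1)(q_k+1)$ is even. So the regular solutions of $x_k^{p_k}h^{q_k}=1$ are labeled by

$$(\zeta;\lambda_1,\dots,\lambda_n),\qquad \zeta\in A,\quad\lambda_k\in\Delta_k,\quad \lambda_k+q_k\zeta\in Q. \tag{2}$$

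We call $(0;0,\dots,0)$ the **vacuum**.

**Proposition 1.** *Suppose $n\geq3$ and $\epsilon_i+\epsilon_j=0$ for some $i\ne j$. The second condition is automatic for $m\le2$. Then every label (2) is the type of a flat connection.*

We measure the Chern–Simons invariant relative to the flat connection $\sigma^\varphi$.

**Proposition 2.** *Let $\psi(h)=e(\eta)$ with $\eta\in P^\sigma$. Let $\psi(x_k)\sim e(\xi_k)\sigma^{\epsilon_k}$, regular or not, with $\xi_k\in\mathfrak t^\sigma$ for twisted fibers. Then*

$$\mathrm{CS}(\psi)=\sum_k\Big[\frac{p_kr_k}{2}\langle\xi_k,\xi_k\rangle-\frac{q_ks_k}{2}\langle\eta,\eta\rangle+w_k\Big]\mod 1. \tag{3}$$

*For a twisted fiber of $SL(2N+1)$, $w_k=\frac14\langle\mu_k,\mu_k\rangle$ with $\mu_k=p_k\xi_k+q_k\eta$. In all other cases $w_k=0$.*

Both propositions are proved in Appendix A.

## III. 3d Topological Order and Its Building Blocks

**Conventions.** Simple objects $X,Y$ of a premodular category *centralize* each other if their double braiding is trivial. This is equivalent to $S_{XY}=d_Xd_Y$. An object is *transparent* if it centralizes all objects. The category is modular exactly when the unit is the only transparent simple object. A modular subcategory is always a Deligne factor [13]. An MTC is *prime* if it has no non-trivial factorization, and *pointed* if all simple objects are invertible.

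**The categories $\mathcal C(\mathfrak k,a/p)$.** Normalize the short roots of a simple Lie algebra $\mathfrak k$ to norm 2. For $\mathfrak{sp}(2N)$, including $N=1$, use the dot product on $\mathbb Z^N$. For coprime $a,p$, let $\mathcal C(\mathfrak k,a/p)$ be the quantum group category with $\mathfrak q^x=e(ax/2p)$ [15,16]. Its twists and S-matrix are

$$\theta_\lambda=e\Big(\frac{a}{2p}\langle\lambda,\lambda+2\rho\rangle\Big),\qquad S_{\lambda\lambda'}\propto\sum_{w\in W}\det(w)\,e\Big(\frac ap\langle w(\lambda+\rho),\lambda'+\rho\rangle\Big). \tag{4}$$

For such a category $\mathcal B$, let $\mathcal B^0$ be the subcategory of weights in the root lattice of $\mathfrak k$.

Let $L$ be the ratio of the squared root lengths. If $L\mid p$, we say that $\mathcal B$ is of **WZW type**. It then has the fusion rules of $\mathfrak k$ at **level** $p/L-h^\vee$, and it is unitary and modular for $a=1$ [16].

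For a coweight $\omega$, let $J_\omega$ be the alcove weight with $J_\omega+\rho$ in the affine Weyl orbit of $\rho+p\omega$. These invertible objects are the simple currents. They satisfy $J_\omega\equiv p\omega$ modulo roots. At positive level they are distinct for distinct $\omega$ modulo coroots. At level zero they are all trivial.

**Lemma 1.** *Let $\mathcal B$ be of WZW type.*

1. *The double braiding of $J_\omega$ with $\lambda$ is $e(a\langle\omega,\lambda\rangle)$.*
2. *The $J_\omega$ are the only simple objects that centralize $\mathcal B^0$.*
3. *A simple object of $\mathcal B^0$ with $d=\pm1$ is invertible.*

*Proof.* Part 1 follows by substituting $\rho+p\omega$ in (4).

For $a=1$ and positive level, the centralizer of $\mathcal B^0$ has dimension $\dim\mathcal B/\dim\mathcal B^0$ [13]. This is the number of simple currents, which gives part 2. Level zero is trivial. Part 3 holds for $a=1$ by unitarity.

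Now let $\lambda'$ lie in the root lattice. Both $d_{\lambda'}$ and $S_{\lambda\lambda'}/d_\lambda$ are values of the Weyl character of $\lambda'$, and they are integer polynomials in $e(a/p)$. So the conditions $S_{\lambda\lambda'}=d_\lambda d_{\lambda'}$ and $d_{\lambda'}=\pm1$ pass from $a=1$ to any $a$ by Galois conjugation. ∎

**The categories $\mathcal S_N(a/l)$.** Let $l\ge2N+1$ be coprime to $a$, and take $a$ even if $l$ is odd. Define $\mathcal S_N(a/l)$ to be $\mathcal C(\mathfrak{sp}(2N),a/l)$ for even $l$, and its root lattice part for odd $l$. For odd $l$ it is not of WZW type.

**Lemma 2.** *The category $\mathcal S_N(a/l)$ is modular. Its simple objects are labeled by $\mu\in\mathbb Z^N$ with $l/2>\mu_1>\dots>\mu_N>0$, and*

$$\theta_\mu=e\Big(\frac{a(\mu\cdot\mu-\rho\cdot\rho)}{2l}\Big),\qquad S_{\mu\nu}\propto\pm\det\Big[\sin\frac{2\pi a\mu_i\nu_j}{l}\Big]_{i,j}. \tag{5}$$

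*The sign is a product of a sign for $\mu$ and a sign for $\nu$. It is trivial for even $l$.*

*Proof.* Put $\mu=\lambda+\rho$. For even $l$, the labels are the alcove and (5) is (4).

For odd $l$, the alcove is $\mu_1+\mu_2<l$ [16], with $\mu_2=0$ if $N=1$. The involution $\mu_1\mapsto l-\mu_1$ preserves the alcove and reverses the parity of $\sum_i\mu_i$. So each of its orbits has one point with $\mu_1<l/2$, and one point with $\lambda$ in the root lattice. The involution fixes $\theta$ because $a$ is even, and it changes the determinant by a sign.

The matrix $[\sin(2\pi auv/l)]_{0<u,v<l/2}$ squares to $l/4$ times the identity. Up to signs and a scalar, $S$ is its $N$-th exterior power, so $S$ is invertible. ∎

## IV. MTCs from Twisted Seifert Manifolds

**Defining $\mathsf{RFC}[M_3,G,\varphi]$.** To fiber $k$ we assign the **block**

$$\mathcal B_k=\begin{cases}\mathcal S_N\big(-(r_k+l_k)/l_k\big),\ \ l_k=p_k/2,&\text{for a twisted fiber of }SL(2N+1),\\ \mathcal C(\mathfrak k_k,-r_k/p_k)&\text{otherwise.}\end{cases} \tag{6}$$

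In both cases the simple objects are labeled by $\Delta_k$. Blocks of the second kind are of WZW type.

Put $b=\sum_kq_ks_k$. Let $\mathcal A$ be the pointed ribbon category on $A$ with quadratic form $e(\frac b2\langle\zeta,\zeta\rangle)$ and dimensions $e(b\langle\zeta,\rho\rangle)=\pm1$. Its twist is $e(\frac b2\langle\zeta,\zeta+2\rho\rangle)$, and its double braiding is $e(b\langle\zeta,\zeta'\rangle)$.

We define $\mathsf{RFC}[M_3,G,\varphi]$ as the full subcategory of $\mathcal A\boxtimes\mathcal B_1\boxtimes\dots\boxtimes\mathcal B_n$ with simple objects (2). The condition in (2) is additive, so this is a ribbon fusion category.

Replacing $(r_k,s_k)$ by $(r_k+p_k,s_k+q_k)$ multiplies dimensions by $e(q_k(q_k+1)\langle\zeta,\rho\rangle)=1$. The twists are also unchanged, since they are given by (3) (see Appendix A). The balancing equation then shows that $S$ is unchanged.

Suppose $m=1$, $G=SL(N)$ and $\gcd(q_k,N)=1$. We may take $s_k$ divisible by $2N$ for even $N$, and by $N$ for odd $N$. Then $\mathcal A$ has trivial braiding and twist, and $-r_k$ is the inverse of $q_k$ used in [1]. So we recover the BSW category.

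**Main theorems.** Let $Z_\varphi$ be the center, with $\pi_1(M_3)$ acting through $\sigma^\varphi$. Multiplying holonomies by a cocycle gives an action of $H^1(M_3;Z_\varphi)$ on flat connections and on the labels (2).

**Theorem 1.**

(a) *The anyon labeled by the type of $\psi$ has twist $K\,e(-\mathrm{CS}(\psi))$, with $K$ independent of the anyon.*

(b) *The transparent anyons form the orbit of the vacuum under $H^1(M_3;Z_\varphi)$. So the category is modular if and only if this group fixes the vacuum. In particular it is modular if the group vanishes.*

(c) *Modularity is equivalent to $H^1(M_3;Z_\varphi)=0$ in each of the following cases:*

- *$m=1$ and at most one block has level zero;*
- *exactly two fibers are twisted and no block has level zero.*

For $m=1$ we have $H^1(M_3;Z)=\mathrm{Hom}(H_1(M_3),Z)$, which vanishes exactly when $H_1(M_3;Z)$ does. So the first case of (c) contains Conjecture 3 of [1].

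**Theorem 2.** *Suppose $\mathsf{RFC}[M_3,G,\varphi]$ is modular, prime and not pointed. Then, for some $k$, the map $(\zeta;\lambda_1,\dots,\lambda_n)\mapsto\lambda_k$ identifies its fusion ring with a fusion subring of $\mathcal B_k$. If $m>1$, the category equals either some $\mathcal B_k^0$ or some block $\mathcal S_N(a/l)$.*

Theorem 1(a) is proved in Appendix A, and the rest in Appendix B.

**Examples.** For the groups with $A=0$ in Table I, take
$$M_3=[(p,q),(p_0,1),(h_G^\vee+1,1)],\qquad \epsilon=(1,-1,0),$$
where $p_0=4N+2$ for $SL(2N+1)$, $p_0=18$ for $E_6$, and $p_0=12$ for $Spin(8)$. The last two fibers contribute only the unit, so the category is the first block. Varying $(p,q)$ gives every $\mathcal S_N(a/l)$. It also gives $F_4$ and $G_2$ at every level, with all Galois conjugates. In particular every $Sp(2N)_\kappa$ occurs.

The rank-four table of [1] has one empty entry, the double semion. Take $G=SL(3)$, $M_3=[(12,1),(12,11),(4,1)]$ and $\epsilon=(1,1,0)$. By (5), the twisted blocks have rank two, dimensions 1, and twists $-i$ and $i$. This fills the entry.

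## V. All Prime MTCs of Rank Six

We number the rank-six models as in [1,6]. The ten missing ones form two families [5].

- Models 105–112 have the fusion rules of $SO(5)_2$ and $\sum d^2=20$. The two anyons of Frobenius–Perron dimension $\sqrt5$ have twists $\pm1$ in models 105–108, and $\pm i$ in models 109–112.
- Models 171 and 172 have $\sum d^2=9$.

The first family consists of four pairs with equal spins. The members of a pair differ by the spherical structure, which flips the sign of $\sqrt5$. Equivalently, one takes the other invertible line as the vacuum. We assign both members to the same manifold, as [1] does for models 7–10 of rank five.

**A no-go theorem.** To make the statement independent of conventions, we allow a larger class of categories. A **simply-laced product** is a fusion subcategory of $\mathcal P\boxtimes\mathcal B_1\boxtimes\dots\boxtimes\mathcal B_n$ that contains every $\mathcal B_k^0$, with any spherical structure. Here $\mathcal P$ is any pointed ribbon category, and each $\mathcal B_k$ is an ADE quantum group category, of any type and at any root of unity.

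This class contains all categories of [1] and their Deligne products. It also contains $\mathsf{RFC}[M_3,G,0]$ for arbitrary $q_k$.

**Theorem 3.**

(a) *No simply-laced product has the modular data of any of the models 105–112, 171, 172.*

(b) *No $\mathsf{RFC}[M_3,G,\varphi]$, with any spherical structure, has the modular data of models 105–108.*

The proof is in Appendix C.

**Six models from $SL(5)$.** Take
$$G=SL(5),\qquad M_3=[(p,q),(10,1),(6,1)],\qquad \epsilon=(1,1,0).$$
The category is $\mathcal S_2(a/l)$, with $l=p/2$ and $a\equiv q^{-1}+l \pmod{2l}$. For $l=9$ and $l=10$ its anyons are
$$\mu=(2,1),\ (3,1),\ (4,1),\ (3,2),\ (4,2),\ (4,3).$$
By (5), their spins are $\frac a{2l}(0,5,12,8,15,20)$. With $x=2\pi a/l$, their dimensions are

$$d_\mu=\pm\frac{\sin\mu_1x\,\sin\mu_2x\,(\cos\mu_1x-\cos\mu_2x)}{\sin2x\,\sin x\,(\cos2x-\cos x)} .$$

The minus sign occurs only when $l$ is odd and $\mu_1+\mu_2$ is even. Table II lists the results. The spins and the value of $\sum d^2$ identify them in the classification.

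| $(p,q)$ | $a$ | Spins | Dimensions | Models |
|---|---|---|---|---|
| $(20,1)$ | 11 | $0,\frac34,\frac35,\frac25,\frac14,0$ | $1,\sqrt5,2,2,\sqrt5,1$ | 110, 111 |
| $(20,3)$ | 17 | $0,\frac14,\frac15,\frac45,\frac34,0$ | $1,-\sqrt5,2,2,-\sqrt5,1$ | 109, 112 |
| $(18,1)$ | 10 | $0,\frac79,\frac23,\frac49,\frac13,\frac19$ | $1,c_4,1,c_1,-1,c_2$ | 171 |
| $(18,17)$ | 8 | $0,\frac29,\frac13,\frac59,\frac23,\frac89$ | $1,c_4,1,c_1,-1,c_2$ | 172 |

*Table II. Rank-six MTCs from twisted $SL(5)$ connections. Here $c_j=2\cos(2\pi j/9)$.*

**Four models from a minimal fiber.** By Theorem 3(b), models 105–108 need a further ingredient. On an ordinary fiber, with $p=1$, the holonomy is not regular and is fixed by $\psi(h)$. We use the twisted analogue of such a fiber.

Take $G=SL(4)$ and $m=2$. Here $P^\sigma=\mathbb Z^2$ with the dot product, $\mathfrak k=\mathfrak{sp}(4)$ and $\rho=(2,1)$. The lattice $Q^\sigma$ consists of the vectors with even coordinate sum, so $A=\{0,e_1\}$.

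A twisted fiber $(2,1)$ admits no regular holonomy. We call it **minimal** if we prescribe
$$\psi(x)\sim e(\nu/2)\,\sigma,\qquad \nu\in\{0,e_1\},\qquad \nu\equiv\rho+\zeta \pmod Q .$$
This solves $x^2h=1$. We have $\nu=e_1$ for $\zeta=0$, and $\nu=0$ for $\zeta=e_1$.

With $r=s=1$, the fiber contributes $\frac14\nu\cdot\nu$ to (3), in addition to its share of $b$. So it multiplies $e(-\mathrm{CS})$ in the sector $\zeta=e_1$ by $i$, relative to the vacuum. We therefore assign to it the semion category, graded by $A$. With this block, Theorem 1(a) continues to hold.

Now take
$$M_3=[(10,q),(2,1),(5,1),(5,1)],\qquad \epsilon=(1,1,0,0),$$
with the second fiber minimal. Every label is the type of a flat connection, by the proof of Proposition 1 applied to the last two fibers.

The first block is $\mathcal B_1=\mathcal C(\mathfrak{sp}(4),a/10)$ with $a\equiv q^{-1}\pmod{10}$. All other factors contribute one invertible object in each sector. So the category has the fusion rules of $\mathcal B_1$, which are those of $SO(5)_2$.

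It is modular. By Lemma 1, the only possible non-trivial transparent anyon is the simple current of $\mathcal B_1$. This lies in the sector $\zeta=0$, and it has double braiding $-1$ with the sector $\zeta=e_1$.

It remains to find the spins. The sector $\zeta=0$ has spins $0,0,\pm2a/5$. In the sector $\zeta=e_1$, the two objects of $\mathcal B_1$ have twists $i$ and $-i$, and the semion multiplies both by $i$. Since $\langle e_1,e_1+2\rho\rangle=5$, the factor $\mathcal A$ and the two fibers $(5,1)$ contribute only a common sign. So this sector has spins $0$ and $\frac12$. We obtain

$$q=1:\ \ \{0,0,0,\tfrac25,\tfrac35,\tfrac12\},\ \text{models 106, 107};\qquad q=3:\ \ \{0,0,0,\tfrac15,\tfrac45,\tfrac12\},\ \text{models 105, 108}.$$

Together with the tables of [1], this proves our final result.

**Theorem 4.** *Every prime modular datum of rank at most six is realized by flat connections on a Seifert manifold with an ADE gauge group, if twists and one minimal fiber are allowed. Without twists, ten prime models of rank six are unrealizable. With twists but no minimal fiber, exactly four are unrealizable.*

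## Appendix A: Mapping Anyons to Twisted Flat Connections

### 1. Proof of Proposition 1

Fix holonomies in the prescribed classes for all fibers other than $i<j$. The product relation becomes $y_iy_j=g$ for some $g\in G$. Here $y_i=\psi(x_i)$, and $y_j$ is a fixed conjugate of $\psi(x_j)$. We can arrange that $g$ is not central, because one of the other classes has positive dimension.

Let $T$ be the maximal torus, and $U^\pm$ the unipotent subgroups. Choose representatives $t_i\in T\sigma^{\epsilon_i}$ and $t_j\in T\sigma^{\epsilon_j}$ of the classes of $y_i$ and $y_j$. Then $t_it_j\in T$.

For any $t\in T$, every non-central element of $G$ is conjugate to an element of $U^-tU^+$ [12]. So $g$ is conjugate to some $(u^-t_i)(t_ju^+)$. A regular element fixes no non-zero vector of $\mathrm{Lie}\,U^\pm$. Hence $u^-t_i$ is conjugate to $t_i$, and $t_ju^+$ is conjugate to $t_j$. ∎

### 2. Proof of Proposition 2

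Write a connection as $\sigma^\varphi$ plus $2\pi i\alpha$, where $\alpha$ is a one-form with values in $\mathrm{Lie}\,G$ twisted by $\varphi$. Set
$$\mathrm{CS}(\alpha)=\frac12\int\Big(\langle\alpha,d\alpha\rangle+\frac{2\pi i}3\langle\alpha,[\alpha,\alpha]\rangle\Big).$$
On $M_3$ this is gauge invariant mod 1, since $G$ is 2-connected. On a manifold with boundary, a gauge transformation $g$ acts by

$$\mathrm{CS}(\alpha^g)=\mathrm{CS}(\alpha)+\mathrm{WZ}(g)+\frac12\int_\partial\Big\langle g^{-1}\alpha g\wedge\frac{g^{-1}dg}{2\pi i}\Big\rangle. \tag{A1}$$

The Wess–Zumino term vanishes if $g$ depends on at most two coordinates.

Split $M_3$ into $F\times S^1$ and solid tori $V_k$, where $F$ is a sphere with $n$ holes. On the $k$-th boundary torus, let $(y,t)$ be coordinates dual to $(x_k,h)$. Let $(u,v)$ be dual to the meridian $x_k^{p_k}h^{q_k}$ and the longitude $x_k^{r_k}h^{s_k}$. We orient $M_3$ so that $dy\wedge dt=du\wedge dv$ is positive on $\partial(F\times S^1)$. Then $dv\wedge du$ is positive on $\partial V_k$. We have

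$$\xi_k\,dy+\eta\,dt=\mu_k\,du+\nu_k\,dv,\qquad \mu_k=p_k\xi_k+q_k\eta\in Q,\qquad \nu_k=r_k\xi_k+s_k\eta .$$

*The piece $F\times S^1$.* Since $G$ is simply connected, the restriction of $\psi$ to $F$ is represented by a flat form $\alpha_F$ that equals $\xi_k\,dy$ near each boundary circle. Pull it back to $F\times[0,1]$ and apply $g=e(t\eta)$. Because $e(\eta)$ is central, the result is periodic in $t$, and it has holonomy $\psi$. By (A1), it contributes $\frac12\sum_k\langle\xi_k,\eta\rangle$.

*The piece $V_k$.* Start from $\nu_k\,dv$, and apply a gauge transformation $g_k$ with boundary value $e(u\mu_k)$. It exists because $G$ is 2-connected. The result glues to the first piece and contributes $\frac12\langle\mu_k,\nu_k\rangle+\mathrm{WZ}(g_k)$.

Using $p_ks_k-q_kr_k=1$, we find

$$\tfrac12\langle\xi_k,\eta\rangle+\tfrac12\langle\mu_k,\nu_k\rangle=\tfrac{p_kr_k}2\langle\xi_k,\xi_k\rangle-\tfrac{q_ks_k}2\langle\eta,\eta\rangle+s_k\langle\mu_k,\eta\rangle .$$

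The last term is an integer. This gives (3) with $w_k=\mathrm{WZ}(g_k)$.

*The Wess–Zumino term.* For an untwisted fiber we can choose $g_k$ independent of $v$, so $w_k=0$. The same holds for a twisted fiber when $G^\sigma$ is simply connected, by choosing $g_k$ with values in $G^\sigma$.

This leaves $SL(2N+1)$. There $r_k$ is odd, so the monodromy along the longitude is $\sigma$. Hence $\mathrm{WZ}(g_k)$ mod 1 is a function $w(\mu_k)$ that does not depend on the Seifert data.

We compute it on $[(2,1),(2,1)]$ with $r_k=s_k=1$, for the connection $\psi=\sigma^\varphi$, which has $\mathrm{CS}=0$. No simple root is fixed by $\sigma$, so every $\mu\in Q^\sigma$ equals $\gamma+\sigma\gamma$ for some $\gamma\in Q$. Thus $\mu/2\in\pi(Q)$, and $\sigma$ is conjugate to $e(\mu/2)\sigma$.

We may therefore evaluate the formula with $\xi_1=\mu/2$ and $\xi_2=\eta=0$. This gives $0=\frac14\langle\mu,\mu\rangle+w(\mu)$. Since $\langle\mu,\mu\rangle$ is even, $w(\mu)=\frac14\langle\mu,\mu\rangle$ mod 1. ∎

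### 3. Proof of Theorem 1(a)

Insert (1) into (3), and drop terms independent of the anyon. Except for twisted fibers of $SL(2N+1)$, fiber $k$ contributes

$$\frac{r_k}{2p_k}\langle\lambda_k,\lambda_k+2\rho\rangle+r_k(q_k+1)\langle\lambda_k,\rho\rangle-\frac{q_ks_k}2\langle\zeta,\zeta+2\rho\rangle .$$

The middle term is an integer, because $\lambda_k\equiv-q_k\zeta$ mod $Q$ and $2\rho\in Q$. In $e(-\mathrm{CS})$, the first term gives the twist in $\mathcal B_k$. The last terms, summed over $k$, give the twist in $\mathcal A$.

For twisted $SL(2N+1)$ we have $A=0$ and $\rho\in Q$. So we may take $\eta=0$ and $\xi_k=\mu/p_k$ with $\mu=\lambda_k+\rho$. A twisted fiber then contributes
$$\frac{r_k}{2l_k}\,\mu\cdot\mu+\frac12\,\mu\cdot\mu=\frac{r_k+l_k}{2l_k}\,\mu\cdot\mu ,$$
which matches (5) and (6). ∎

## Appendix B: Transparent Anyons and Prime Factors

### 1. Proof of Theorem 1(b) and (c)

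Let $\pi_k=\pi$ for twisted fibers and $\pi_k=\mathrm{id}$ otherwise. For $c\in Z$, write $J_c$ for the simple current $J_{\pi_k(c)}$ of $\mathcal B_k$. On a twisted fiber it depends only on $c$ modulo $(1-\sigma)Z$. For twisted fibers of $SL(2N+1)$ we have $Z=(1-\sigma)Z$, and we put $J_c=1$.

The category contains each $\mathcal B_k^0$, and the whole of each block $\mathcal S_N$. By Lemmas 1 and 2, a transparent simple object therefore has the form

$$X=(\zeta;J_{c_1},\dots,J_{c_n}),\qquad p_k\pi_k(c_k)+q_k\zeta\in Q\ \text{ for all }k. \tag{B1}$$

Its double braiding with $(\zeta';\lambda_1,\dots,\lambda_n)$ is $e\big(b\langle\zeta,\zeta'\rangle-\sum_kr_k\langle c_k,\lambda_k\rangle\big)$. Substitute $\lambda_k\equiv-q_k\zeta'$. By (B1), $q_k\langle\zeta,\zeta'\rangle\equiv-p_k\langle c_k,\zeta'\rangle$ mod 1. So the double braiding equals

$$e\Big(\sum_k(q_kr_k-p_ks_k)\langle c_k,\zeta'\rangle\Big)=e\Big(-\Big\langle\sum_kc_k,\zeta'\Big\rangle\Big). \tag{B2}$$

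On the other hand, a $Z_\varphi$-valued cocycle is given by its values $\zeta\in A$ on $h$ and $c_k\in Z$ on $x_k$. The relations of $\pi_1(M_3)$ say that these satisfy the conditions in (B1) and

$$\sum_k\sigma^{\epsilon_1+\dots+\epsilon_{k-1}}c_k=0. \tag{B3}$$

The cocycle shifts $\xi_k$ by $\pi_k(c_k)$, so it sends the vacuum to $X$. The annihilator of $A$ in $Z$ is $(1-\sigma)Z$. Equation (B3) implies $\sum_kc_k\in(1-\sigma)Z$, so $X$ is transparent by (B2).

Conversely, let $X$ be transparent. We must arrange (B3) without changing $X$.

Suppose first that some block $\mathcal B_j$ of the second kind in (6) has level zero. Then $J_c=1$ and $p_j\pi_j(c)\in Q$ for every $c$. So $c_j$ can be chosen freely, and we choose it to solve (B3).

Otherwise, every class of weights occurs in each such block, so every $\zeta'\in A$ occurs. Then (B2) gives $\sum_kc_k\in(1-\sigma)Z$. For $m=1$ this is (B3). For $m>1$ we obtain (B3) by changing $c_j$ on one twisted fiber by an element of $(1-\sigma)Z$. This proves (b).

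For (c), consider a cocycle that fixes the vacuum. It has $\zeta=0$. On untwisted fibers of positive level it has $c_k=0$. On twisted fibers of positive level, and on those of $SL(2N+1)$, it has $c_k\in(1-\sigma)Z$.

In the first case of (c), at most one $c_k$ is left, and (B3) forces it to vanish. In the second case, subtracting a coboundary removes one of the two twisted values, and (B3) removes the other. So only the trivial class fixes the vacuum, and (c) follows from (b). ∎

### 2. Proof of Theorem 2

Call the category $\mathcal T$. If only $\zeta=0$ occurs, then $\mathcal T$ is a Deligne product of categories $\mathcal B_k^0$ and $\mathcal S_N(a/l)$. Being prime, it equals one of them.

Now suppose some $\zeta\ne0$ occurs. Then all blocks have positive level. Indeed, a block of level zero forces $q_k\zeta=0$, and $q_k$ is invertible on $A$ because $p_k$ annihilates $A$. Hence every $\zeta\in A$ occurs.

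*The case $m>1$.* Here $A=\mathbb Z_2$. Two fibers are twisted, of type $B_N$ or $C_N$ and of positive level, so their $\mathcal B_k^0$ are non-trivial. Neither $\mathcal B_k^0$ is modular, since it would be a proper factor of $\mathcal T$.

By Lemma 1, each therefore contains a non-trivial simple current. These currents are not transparent in $\mathcal T$, so by (B2) both have double braiding $-1$ with the sector $\zeta\neq0$. Their product is then transparent and non-trivial. This contradiction excludes the case.

*The case $m=1$.* A block with trivial $\mathcal B^0$ is pointed, so we may assume that $\mathcal B_1^0$ is non-trivial. Let $A_1\subset Z$ consist of the elements whose order divides a power of $p_1$.

A prime dividing both $|Z|$ and $p_1$ divides no other $p_k$. Otherwise, for $c$ of that prime order, placing $J_c$ on fiber 1 and $J_{-c}$ on fiber $k$ would give a non-trivial transparent object. So $p_k$ is invertible on $A_1$ for $k>1$.

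Let $\mathcal E$ be the fusion subcategory with simple objects
$$(\zeta;\lambda_1,J_{c_2},\dots,J_{c_n}),\qquad\zeta\in A_1,\qquad c_k=-p_k^{-1}q_k\zeta\in A_1 .$$
It contains $\mathcal B_1^0$. So an object transparent in $\mathcal E$ has $\lambda_1=J_{c_1}$ with $p_1c_1=-q_1\zeta$, and this forces $c_1\in A_1$.

The pairing on $A_1$ is non-degenerate, so (B2) gives $\sum_kc_k=0$. The object is then transparent in $\mathcal T$, hence trivial. Thus $\mathcal E$ is modular, and $\mathcal T=\mathcal E$ by primality. Finally, $q_1$ is invertible on $A_1$, so $\lambda_1$ determines $\zeta$ and all $c_k$. ∎

## Appendix C: Proof of Theorem 3

Let $R$ be the fusion ring of $SO(5)_2$. It has basis $1,J,Y_1,Y_2,X,X'$, with Frobenius–Perron dimensions $1,1,2,2,\sqrt5,\sqrt5$, and

$$J^2=1,\qquad Y_1^2=1+J+Y_2,\qquad Y_2^2=1+J+Y_1,\qquad X^2=X'^2=1+Y_1+Y_2 .$$

Its fusion subrings form a chain, of ranks $1,2,4,6$. The subring $R_0$ of rank four has dimension 10. It is the trivial component of the universal grading, whose group is $\mathbb Z_2$. No basis element other than $1$ occurs in its own square.

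**Lemma 3.** *Let $\mathcal B$ have the fusion rules of $\mathfrak k$ at level $\kappa$. If the fusion ring of $\mathcal B^0$ is $R_0$ or $R$, then it is $R_0$, $\kappa=2$, and $\mathfrak k$ is $B_2=C_2$ or $D_5$.*

*Proof.* Let $\vartheta$ be the highest root. For $\kappa\ge2$, the fusion coefficient $N_{\vartheta\lambda}^{\lambda}$ is the number of non-zero affine Dynkin labels of $\lambda$, minus one [17]. So $\vartheta$ occurs in its own square if $\kappa\ge3$, or if $\kappa=2$ and $\mathfrak k=A_N$ with $N\ge2$. These cases are excluded.

For $C_N$ with $N\ge3$, and for $F_4$ and $G_2$, the highest short root occurs in its own square already at level one. The fusion rules there are those of $SU(2)_N$ and of the Fibonacci category, respectively. Fusion coefficients do not decrease with the level, so these types are excluded as well.

The remaining cases have the following well-known $\mathcal B^0$ [18].

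| Case | $\mathcal B^0$ |
|---|---|
| ADE or $B_N$, $\kappa\le1$ | rank at most 2 |
| $A_1$, $E_6$, $E_8$, $\kappa=2$ | rank 2, 3, 3 |
| $E_7$, $\kappa=2$ | contains a Fibonacci object |
| $B_N$, $D_N$, $\kappa=2$ | integral, of dimension $4N+2$, $2N$ |

Only the last row is possible. Integrality excludes $R$, and dimension 10 gives $B_2$ or $D_5$. ∎

**Proof of (a).** Let $\mathcal D$ be a simply-laced product. It is graded by the object of $\mathcal P$ together with the classes of the weights modulo roots. The trivial component is $\mathcal D^0=\boxtimes_k\mathcal B_k^0$.

*Models 171 and 172.* By Table II, there are two non-unit objects with $d=\pm1$. Neither is invertible. Their twists are primitive cube roots of unity, so they cannot have order two. They cannot form a group $\mathbb Z_3$ with the unit, since one has $d=-1$.

The universal grading group of an MTC is dual to its group of invertible objects [14]. So the grading is trivial and $\mathcal D=\mathcal D^0$. By primality, $\mathcal D=\mathcal B_k^0$ for one $k$. This contradicts part 3 of Lemma 1.

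*Models 105–112.* The fusion ring of $\mathcal D^0$ is $R_0$ or $R$. Its subrings form a chain, so exactly one $\mathcal B_k^0$ is non-trivial, say for $k=1$. All other blocks are then pointed.

By Lemma 3, $\mathcal B_1$ is $D_5$ at level two. The component of $X$ in $\mathcal B_1$ has Frobenius–Perron dimension $\sqrt5$, so it lies in a spinor class. These classes have order four in $P/Q=\mathbb Z_4$. Hence $\mathcal D$ is faithfully graded by a group of order at least four. This is impossible, since the universal grading group of $R$ is $\mathbb Z_2$.

**Proof of (b).** The case $m=1$ is contained in (a). Let $m>1$. By Theorem 2, the category is either $\mathcal B_k^0$ for a block of WZW type, or a block $\mathcal S_N(a/l)$. Lemma 3 excludes the first option.

For odd $l$, all twists in (5) have odd order. This is impossible, because $\theta_{X'}=-\theta_X$ for every spherical structure.

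For even $l$, the root lattice part of the block has fusion ring $R_0$ or $R$. Lemma 3 gives $N=2$ and $l=10$. Then (5) gives $\theta_X=\pm i$, and a change of spherical structure only changes its sign. Models 105–108 have $\theta_X=\pm1$, so they do not occur. ∎
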